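\documentclass[a4paper]{article}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\smnoind}{\par\smallskip\noindent}
\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\id}{{\rm id}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\title{Fourier algebras and reduced duals of Hopf $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Ng's two theorems on the duality of Hopf $C^*$-algebras: the identification of the Fourier algebra and the uniqueness of the reduced dual.
The first follows from a single identity for products of subspaces in the convolution algebra.
The method also shows that the uniqueness holds without assuming that a universal dual exists.
\end{abstract}
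\noindent{\small 2020 Mathematics Subject Classification: Primary 46L67; Secondary 46L55, 43A30}
\bigskip

\section*{0\hspace{0.25in}Introduction}

The Fourier algebra of a locally compact group is the smallest non-zero closed translation invariant ideal of its Fourier--Stieltjes algebra (see \cite{DR}, and compare \cite[3.14]{KLQ}).
Ng \cite{Ng} used this property to define the Fourier algebra $A_S$ of any Hopf $C^*$-algebra $S$, and he proved two theorems about it.
The first, \cite[4.9]{Ng}, says that if $S$ has a covariant representation on each side, then $A_S$ is the coefficient space of either one.
The second, \cite[4.13]{Ng}, deduces that the reduced dual of $S$ is unique.
We prove both under their original hypotheses, using only textbook facts about $C^*$-algebras.

\bigskip

Ng's proof, the only one we know in this generality, takes place in the Hopf von Neumann algebra $S^{**}$.
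It translates one-sided ideals into inequalities for central projections and compares these projections by means of a multiplicative unitary.
We omit all of these steps.
If $C$ and $C'$ are the two coefficient spaces and brackets denote closed linear span, we show directly that
$$[CN]=C\qquad{\rm and}\qquad [NC']=C'$$
for every non-zero $S$-invariant subspace $N$ of $S^*$.
Then $C=[CC']=C'$, and the same identities say that this space is an ideal and is the smallest one.

\bigskip

These identities are a form of Fell's absorption principle \cite{Fell}.
The idea of comparing a left absorbing object with a right absorbing one through their product is not new.
So{\l}tan and Woronowicz \cite[3.16]{SW} apply it to corepresentations (see also \cite{PR} and \cite[2.17]{MR}), and they obtain the uniqueness of the reduced dual for modular multiplicative unitaries.
Their proof draws on the structure theory of those unitaries, which is not available here.
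We apply the idea to subspaces of $S^*$, where it needs no such theory and gives the minimality as well.

\bigskip

Section 1 fixes the terminology and Section 2 proves the first theorem.
In Section 3 we recover dual objects from the Fourier algebra.
Section 4 proves the second theorem and then removes the dualizability hypothesis from its uniqueness assertion.
Numbered references to \cite{Ng}, \cite{MR} and \cite{SW} follow the arXiv versions.

\section{Notation and definitions}

All $C^*$-algebras and Hilbert spaces are non-zero, representations are non-degenerate, and $\otimes$ is the minimal tensor product.
Functionals, slice maps and non-degenerate $*$-homomorphisms are extended strictly to multiplier algebras.
We write $[\,\cdot\,]$ for the norm closed linear span and $X^\sigma$ for the flip of $X$.
We identify $\cK(H)^*$ with $\cL(H)_*$.

\medskip

Let $B$ be a $C^*$-algebra.
For $f\in B^*$ and $m\in M(B)$, put $(m\cdot f)(x)=f(xm)$ and $(f\cdot m)(x)=f(mx)$.
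A subspace $N$ of $B^*$ is \emph{invariant} if it contains $B\cdot N$ and $N\cdot B$.
Its annihilator in $B$ is denoted by $N^\top$.
We need two standard facts (see \cite[Chapter III]{Tak}).

\begin{rem}\label{facts}
(a) If $(b_i)$ is an approximate unit of $B$ and $f\in B^*$, then $b_i\cdot f$ and $f\cdot b_i$ tend to $f$ in norm.
So a closed invariant subspace is also invariant under $M(B)$, since $m\cdot f=\lim\,(mb_i)\cdot f$ and $f\cdot m=\lim f\cdot(b_im)$.

\smnoind
(b) Let $\pi$ be a representation of $B$ on $H$, and let $e_\pi\in B^{**}$ be the central support projection of its normal extension.
The coefficient space $C_\pi=\pi^*(\cL(H)_*)$ equals $e_\pi\cdot B^*$.
In particular, it is non-zero, closed and invariant, and it determines $e_\pi$.
Moreover, $C_\pi^\top=\ker\pi$.
\end{rem}

The following definitions are those of \cite{Ng}.

\begin{defn}\label{hopf}
(a) A \emph{comultiplication} on a $C^*$-algebra $S$ is a coassociative non-degenerate $*$-homomorphism $\delta=\delta_S:S\to M(S\otimes S)$.
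It makes $S^*$ a Banach algebra under $fg=(f\otimes g)\circ\delta$.
We call $S$ a \emph{Hopf $C^*$-algebra} if $\delta(S)(1\otimes S)$ and $\delta(S)(S\otimes 1)$ lie in $S\otimes S$.
A \emph{Hopf $*$-homomorphism} is a non-degenerate $*$-homomorphism intertwining the comultiplications.

\smnoind
(b) A \emph{Hopf ideal} is a non-zero closed invariant two-sided ideal of $S^*$.
\emph{Left} and \emph{right Hopf ideals} are defined in the same way with one-sided ideals.
The \emph{Fourier algebra} $A_S$ is the intersection of the Hopf ideals, and $S_{irr}=S/A_S^\top$.
\end{defn}

We say that $\delta$ \emph{descends} along a surjective $*$-homomorphism $\pi:S\to D$ if $(\pi\otimes\pi)\delta$ vanishes on $\ker\pi$.
Then $D$ has a unique comultiplication making $\pi$ a Hopf $*$-homomorphism, and $D$ is a Hopf $C^*$-algebra if $S$ is.
Quotients always carry this comultiplication.

\begin{defn}\label{fourier}
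(a) A \emph{Fourier duality} $(T,X,S)$ consists of Hopf $C^*$-algebras $T$, $S$ and a unitary $X\in M(T\otimes S)$ with
$$(\id\otimes\delta_S)(X)=X_{12}X_{13},\qquad(\delta_T\otimes\id)(X)=X_{13}X_{23},$$
such that $T\cap\{(\id\otimes f)(X):f\in S^*\}$ is dense in $T$ and $S\cap\{(g\otimes\id)(X):g\in T^*\}$ is dense in $S$.

\smnoind
(b) An \emph{$X$-covariant representation} $(\mu,\nu)$ on $H$ consists of representations $\mu$ of $S$ and $\nu$ of $T$ on $H$ with
$$(\id\otimes\mu)(X)_{12}\,X_{13}\,(\nu\otimes\id)(X)_{23}=(\nu\otimes\id)(X)_{23}\,(\id\otimes\mu)(X)_{12}.$$
\end{defn}

Part (a) is symmetric: $(S,X^\sigma,T)$ is again a Fourier duality.

\section{The Fourier algebra}

\begin{prop}\label{key}
Let $S$ be a $C^*$-algebra with a comultiplication $\delta$, and let $\mu$ and $\lambda$ be representations of $S$ on $H$ and $K$.
Suppose that there are unitaries $v\in M(\cK(H)\otimes S)$ and $z\in M(S\otimes\cK(K))$ such that, for all $s\in S$,
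\begin{equation}\label{abs}
(\mu\otimes\id)\delta(s)=v(\mu(s)\otimes1)v^*,\qquad(\id\otimes\lambda)\delta(s)=z^*(1\otimes\lambda(s))z.
\end{equation}
Then $A_S=C_\mu=C_\lambda$, and this is both the smallest left Hopf ideal and the smallest right Hopf ideal of $S^*$.
\end{prop}
\pf
Let $N$ be a non-zero invariant subspace of $S^*$, and put
$$Z=[\,\omega\otimes f:\omega\in\cL(H)_*,\ f\in N\,]\subseteq(\cK(H)\otimes S)^*.$$
This subspace is closed and invariant, so $F\mapsto v^*\cdot F\cdot v$ maps $Z$ onto itself by Remark \ref{facts}(a).
Hence, by (\ref{abs}),
$$[C_\mu N]=[\,F\circ(\mu\otimes\id)\delta:F\in Z\,]=[\,F(\mu(\cdot)\otimes1):F\in Z\,]=C_\mu.$$
For the last equality, note that $F=\omega\otimes f$ gives the functional $f(1)\,\omega\circ\mu$, and that some element of $N$ is non-zero at $1$ because $(s\cdot f)(1)=f(s)$.
Exchanging the two legs, we get $[NC_\lambda]=C_\lambda$ in the same way.

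It follows that $C_\mu=[C_\mu C_\lambda]=C_\lambda$.
Taking $N=S^*$ shows that this space is a Hopf ideal.
A left Hopf ideal $N$ contains $[C_\mu N]=C_\mu$, and a right Hopf ideal $N$ contains $[NC_\lambda]=C_\lambda$.
\par\medskip

\begin{thm}\label{main} {\rm(\cite[4.9]{Ng})}
Consider Fourier dualities $(T,X,S)$ and $(S,Y,R)$, an $X$-covariant representation $(\mu,\nu)$ on $H$ and a $Y$-covariant representation $(\rho,\lambda)$ on $K$.
Then $e_\mu=e_\lambda$ and
$$A_S=e_\mu\cdot S^*=\mu^*(\cL(H)_*)\neq(0).$$
This space is the least element among the left Hopf ideals of $S^*$, and also among the right Hopf ideals.
\end{thm}
\pf
Put $v=(\nu\otimes\id)(X)$ and $z=(\id\otimes\rho)(Y)$.
The two covariance relations read
\begin{eqnarray*}
(\id\otimes(\mu\otimes\id)\delta_S)(X)&=&v_{23}\,(\id\otimes\mu)(X)_{12}\,v_{23}^*,\\
((\id\otimes\lambda)\delta_S\otimes\id)(Y)&=&z_{12}^*\,(\lambda\otimes\id)(Y)_{23}\,z_{12}.
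\end{eqnarray*}
Apply functionals on $T$ to the first and functionals on $R$ to the second.
This gives each equality in (\ref{abs}) on a dense subset of $S$, and hence on $S$.
Now use Proposition \ref{key} and Remark \ref{facts}(b).
\par\medskip

\begin{rem}
The relations (\ref{abs}) also appear in the proof of \cite[4.5]{Ng}.
Proposition \ref{key} takes the place of what is done with them there, namely \cite[1.5, 3.10, 4.5, 4.6, 4.8]{Ng} and the extension of $\delta$ to $S^{**}$.
The bidual enters above only because the statement of the theorem mentions $e_\mu$ and $e_\lambda$.
\end{rem}

\section{Corepresentations and dual objects}

Let $S$ be a Hopf $C^*$-algebra.
A \emph{corepresentation} of $S$ in a $C^*$-algebra $B$ is a unitary $u\in M(B\otimes S)$ with $(\id\otimes\delta_S)(u)=u_{12}u_{13}$.
The formula $\varphi_u(f)=(\id\otimes f)(u)$ then defines a contractive homomorphism $\varphi_u:S^*\to M(B)$, so $N_u=\varphi_u^{-1}(B)$ is a closed ideal of $S^*$.
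For every non-zero invariant subspace $N$ of $S^*$ we have
\begin{equation}\label{nondeg}
[\varphi_u(N)B]=B.
\end{equation}
Indeed, $u(B\otimes S)=B\otimes S$, and for $0\neq f\in N$ the surjection $\id\otimes f:B\otimes S\to B$ sends $u(b\otimes s)$ to $\varphi_u(s\cdot f)b$.

\begin{defn}\label{dual} {\rm(\cite[2.2, 2.7]{Ng})}
$S$ is \emph{dualizable} if it has a corepresentation $V$ in a $C^*$-algebra $P=\hat S_p$ with the following properties.

\smnoind
(1) Each corepresentation in an algebra $\cK(H)$ equals $(\pi\otimes\id)(V)$ for some representation $\pi$ of $P$ on $H$.

\smnoind
(2) $N_V$ is invariant and $\varphi_V(N_V)$ is dense in $P$.
\end{defn}

We recall the maps that come with this definition.
Let $u$ be a corepresentation in $B$, and represent $B$ faithfully.
Then (1) gives $\pi_u$ with $(\pi_u\otimes\id)(V)=u$, that is, $\pi_u\circ\varphi_V=\varphi_u$.
By (2) and equality (\ref{nondeg}) with $N=N_V$, the map $\pi_u$ is unique and is a non-degenerate $*$-homomorphism from $P$ to $M(B)$.

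The choice $u=V_{13}V_{23}$ gives the comultiplication $\delta_P$, which is coassociative by uniqueness.
Thus $A_P$ and $P_{irr}$ are defined.
(The lift of $\delta_P$ to the maximal tensor product in \cite[2.6]{Ng} gives the same product on $P^*$.)
For a Fourier duality $(T,X,S)$, the choice $u=X$ gives $q_T:P\to M(T)$.
This is a Hopf $*$-homomorphism, because both $\delta_Tq_T$ and $(q_T\otimes q_T)\delta_P$ send $\varphi_V(f)$ to $(\id\otimes\id\otimes f)(X_{13}X_{23})$.

\begin{lem}\label{dense}
Let $(T,X,S)$ be a Fourier duality with $A_S\neq(0)$.
Then $T=[\varphi_X(A_S)]$.
If $S$ is dualizable, then also $P=[\varphi_V(A_S)]$, and hence $q_T(P)=T$.
\end{lem}
\pf
We first check that $N_X$ is invariant.
For $f\in N_X$ and $s=(g\otimes\id)(X)\in S$ with $g\in T^*$, slicing $(\delta_T\otimes\id)(X)=X_{13}X_{23}$ gives
$$\varphi_X(f\cdot s)=(g\otimes\id)\delta_T(\varphi_X(f)),\qquad\varphi_X(s\cdot f)=(\id\otimes g)\delta_T(\varphi_X(f)).$$
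Both elements lie in $T$, since $T$ is a Hopf $C^*$-algebra and $g$ is a norm limit of functionals $t\cdot g$ with $t\in T$.
Such $s$ are dense in $S$, so $N_X$ is invariant.

Now let $(B,u)$ be $(T,X)$ or $(P,V)$.
Then $N_u$ is a Hopf ideal, so $A_S\subseteq N_u$.
Since $\varphi_u(N_u)$ is dense in $B$ and $A_S$ is a non-zero invariant ideal, (\ref{nondeg}) gives
$$B=[\varphi_u(A_S)B]=[\varphi_u(A_SN_u)]\subseteq[\varphi_u(A_S)]\subseteq B.$$
The last assertion follows from $q_T\circ\varphi_V=\varphi_X$.
\par\medskip

\begin{rem}
The check of invariance is the computation in \cite[3.3]{Ng}, and slicing $u(B\otimes S)=B\otimes S$ is a device from the proof of \cite[3.5]{Ng}.
Using the one ideal $A_S$ for all dual objects saves us from comparing $N_X$ with $N_V$.
\end{rem}

\section{Uniqueness of the reduced dual}

In this section we keep the hypotheses of Theorem \ref{main}, and we put
$$v=(\nu\otimes\id)(X),\qquad w=(\rho\otimes\id)(Y^\sigma).$$
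These are corepresentations of $S$ in $\cK(H)$ and $\cK(K)$, and (\ref{abs}) holds with $z=w^\sigma$.
As $A_S\neq(0)$, Lemma \ref{dense} applies to both $(T,X,S)$ and $(R,Y^\sigma,S)$.

Let $u$ be any corepresentation of $S$ in a $C^*$-algebra $B$, and put $a=(\id\otimes\mu)(u)$ and $b=(\lambda\otimes\id)(u^\sigma)$.
Applying (\ref{abs}) to the second leg of $u$ gives $a_{12}u_{13}=v_{23}a_{12}v_{23}^*$ in $M(B\otimes\cK(H)\otimes S)$ and, after reordering the legs, $u_{23}b_{12}=w_{13}^*b_{12}w_{13}$ in $M(\cK(K)\otimes B\otimes S)$.
In other words,
\begin{equation}\label{fell}
u_{13}v_{23}=a_{12}^*\,v_{23}\,a_{12},\qquad w_{13}u_{23}=b_{12}\,w_{13}\,b_{12}^*.
\end{equation}
This is the usual absorption computation, as in \cite[3.14]{SW}.

\begin{thm}\label{unique} {\rm(\cite[4.13]{Ng})}
If $S$ is dualizable, then $\nu\circ q_T$ and $\rho\circ q_R$ induce Hopf $*$-isomorphisms from $(\hat S_p)_{irr}$ onto $\nu(T)$ and $\rho(R)$ respectively.
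If in addition $\nu$ and $\rho$ are injective, there is a Hopf $*$-isomorphism $\theta:T\to R$ with $(\id\otimes\theta)(X^\sigma)=Y$.
\end{thm}
\pf
By Lemma \ref{dense}, the Hopf $*$-homomorphisms $q_T$ and $q_R$ map $P=\hat S_p$ onto $T$ and $R$.
Put $\alpha=\nu\circ q_T$ and $\beta=\rho\circ q_R$, so that $(\alpha\otimes\id)(V)=v$ and $(\beta\otimes\id)(V)=w$.
Take $u=V$ in (\ref{fell}) and apply $f\in N_V$ to the third leg.
For $p=\varphi_V(f)$, and hence for all $p\in P$, we get
$$(\id\otimes\alpha)\delta_P(p)=a^*(1\otimes\alpha(p))a,\qquad(\beta\otimes\id)\delta_P(p)=b(\beta(p)\otimes1)b^*.$$
Proposition \ref{key}, applied to $P$, now gives $A_P=C_\beta=C_\alpha$.
Therefore
$$\ker\alpha=A_P^\top=\ker\beta.$$
The two formulas for $\delta_P$ also show that it descends along $\alpha$ and $\beta$.
Since $q_T$ and $q_R$ are surjective Hopf $*$-homomorphisms, $\delta_T$ and $\delta_R$ descend to the same comultiplications on $\nu(T)$ and $\rho(R)$.
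This proves the first assertion.

If $\nu$ and $\rho$ are injective, then $\ker q_T=\ker q_R$.
So $\theta\circ q_T=q_R$ defines a Hopf $*$-isomorphism, and $(\theta\otimes\id)(X)=(q_R\otimes\id)(V)=Y^\sigma$.
\par\bigskip

The last assertion of Theorem \ref{unique} does not mention $\hat S_p$.
It remains true without it, and the isomorphism can be written down.

\begin{prop}\label{explicit}
Let $U=(\rho\otimes\mu)(Y^\sigma)\,(\lambda\otimes\nu)(X^\sigma)\in\cL(K\otimes H)$.
Whether or not $S$ is dualizable, the formula
$$\theta(x)\otimes1=U^*(1\otimes x)U$$
defines a Hopf $*$-isomorphism $\theta:\nu(T)\to\rho(R)$ with $(\theta\otimes\id)(v)=w$.
\end{prop}
\pf
Take $u=w$ in the first equality of (\ref{fell}) and $u=v$ in the second.
Both left sides are $w_{13}v_{23}$, so $w_{13}=U_{12}^*v_{23}U_{12}$.
Thus $\varphi_w(f)\otimes1=U^*(1\otimes\varphi_v(f))U$ for all $f\in S^*$.
By Lemma \ref{dense}, $\nu(T)=[\varphi_v(A_S)]$ and $\rho(R)=[\varphi_w(A_S)]$.
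Hence $\theta$ is a well defined $*$-isomorphism, and $(\theta\otimes\id)(v)=w$.

Next take $u=X$ in the first equality of (\ref{fell}) and $u=Y^\sigma$ in the second.
Slicing the third leg shows, as in the previous proof, that $\delta_T$ and $\delta_R$ descend along $\nu$ and $\rho$.
The resulting comultiplications send $\varphi_v(f)$ to $(\id\otimes\id\otimes f)(v_{13}v_{23})$ and $\varphi_w(f)$ to $(\id\otimes\id\otimes f)(w_{13}w_{23})$, so $\theta$ intertwines them.
\par\medskip

\begin{rem}
The first two sentences of this proof are the comparison of \cite[3.16]{SW}, with the unitaries made explicit.
In \cite{SW}, the passage from corepresentations to $C^*$-algebras uses manageability.
Here it is supplied by the minimality of $A_S$, through Lemma \ref{dense}.
\end{rem}

\end{document}
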